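\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\qed{\hfill$\blacksquare$}
\def\nhead{\vspace{6pt}\noindent}

\begin{document}

\title{Boundary degree and the covering number of real systems of equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider families of $n\geq 2$ real equations in $n$ unknowns on a ball
and assume that they have no solution on its boundary and have Brouwer degree
$d$, $|d|\geq 2$. Following Vassiliev, we ask how many open sets are needed
to cover the parameter space if each must carry a continuous solution. We
prove that for approximate solutions the worst case lies between $nq/3$ and
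$4nq$, where $q$ is the largest prime power dividing $d$. The upper bound
depends neither on the algebraic degree nor on the accuracy. For exact
solutions, on the set where they exist locally, the number grows like the
number of coefficients, and for Vassiliev's pair of quadratic equations it
is four.
\end{abstract}

If one follows a solution of $x^3-x=c$ as $c$ increases one is eventually
forced to jump, and if one follows a solution of $z^2=c$ as $c$ goes round
the origin one comes back with the wrong sign. Hysteresis and monodromy thus
give two different reasons why an equation may have no solution that is
continuous in its coefficients. The natural measure of this failure is the
\emph{covering number}, the least number of open sets that cover the
parameter space and each carry a continuous solution. Smale \cite{Smale}
introduced it, extending the genus of Schwarz \cite{Schwarz}, in order to
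bound from below the number of branchings in a root-finding algorithm.

Over the complex numbers there is only monodromy and a great deal is known.
Vassiliev showed that approximating one root of a complex polynomial of
degree $d$ takes at least $q$ sets, where $q$ is the largest prime power
dividing $d$, and he obtained bounds for complex systems
\cite{V88,V90,Vbook}. For the problem of finding all the roots see
\cite{DPS,Arone} and the recent preprint \cite{sharp}, where the genus is
computed one prime at a time.

Over the real numbers solutions are also created and destroyed at folds, so
they do not form a fibre bundle and the theory of the genus does not apply.
The earlier results that we know of concern one equation in one unknown
\cite{V96,V11}. In Problem 2 of \cite{V15} Vassiliev asked for the covering
number of real systems, both for exact solutions (2A) and for approximate
ones (2B). He singled out the pair
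\begin{equation}\label{eq:V}
x^2-y^2+a(x,y)=0,\qquad xy+b(x,y)=0,
\end{equation}
where $a$ and $b$ are arbitrary polynomials of degree at most one, asked
whether the obvious lower bound of two is sharp, and pointed to the same
questions for higher degrees and other numbers of variables.

We find the order of growth in both general questions, and the two answers
are quite different. For approximate solutions it is governed by the boundary
condition, i.e.\ by the Brouwer degree, however many folds there are inside.
For exact solutions it is governed by the algebraic degree. We also compute
the exact covering number for (\ref{eq:V}).

The cubic may help to explain why folds cost so little. Suppose that a
solution has to jump across a wall $w=0$ in parameter space, and that the
equation is $g(x)=0$ with $g$ of odd degree. Replace the wall by the nearby
pleated wall $g(w/\eta)=0$, where $\eta$ is small. This still separates the
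two sides, but it carries the continuous solution $x=w/\eta$. We apply such a
pleating to the places where many sets of a cover meet and in this way remove
one set at a time. The pleating needs an equation of degree one. We
manufacture this from the equilibria of $r$ mutually repelling particles
placed in the given vector field, which have total index $\binom dr$.
Playing off coprime numbers against each other in this way goes back to
Conner and Floyd \cite{CF} and \"Ozaydin \cite{Oz}, and we turn the indices
into a map by the collapse used in the transfer of Becker and Gottlieb
\cite{BG}. Our lower bound for approximate solutions follows Vassiliev's
method, using a theorem of Blagojevi\'c and Ziegler \cite{BZ}.

\section{Main results}

Let $B$ be the closed unit ball in $\R^n$, $n\geq2$. A \emph{family of degree
$d$} is a continuous map $f:P\times B\to\R^n$, written
$f_\theta(x)=f(\theta,x)$, where $P$ is a finite-dimensional manifold and
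each $f_\theta$ has no zero on $\partial B$ and has Brouwer degree $d$. The
main example is the family $\cP(n,d,m)$ of all polynomial systems of
algebraic degree at most $m$ that satisfy this boundary condition. Its
parameter space, which we denote by the same symbol, is an open subset of the
space of coefficients.

An \emph{$\varepsilon$-solution} over $U\subset P$ is a continuous map
$s:U\to B$ with $|f_\theta(s(\theta))|<\varepsilon$ for all $\theta\in U$. We
write $\gamma_\varepsilon$ for the least number of open sets that cover $P$
and each carry an $\varepsilon$-solution. Throughout, $q$ is the largest
prime power dividing $d$.

\begin{theorem}\label{thm:one}
Let $n\geq2$ and $|d|\geq2$.
\begin{itemize}
\item[(i)] Every family of degree $d$ has $\gamma_\varepsilon\leq 4nq$ for
every $\varepsilon>0$.
\item[(ii)] For all sufficiently large $m$ and small $\varepsilon$, the
family $\cP(n,d,m)$ has $\gamma_\varepsilon\geq q$ if $n=2$ and
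$\gamma_\varepsilon\geq(n-2)(q-1)+1$ if $n\geq3$. In particular,
$\gamma_\varepsilon\geq nq/3$.
\end{itemize}
\end{theorem}

In Problem 2B the principal part of the system is fixed and an approximate
solution is required to be near a true one. In two variables our bound also
holds in this form. Let $F=(F_1,F_2)$ be a pair of real binary forms of
positive degrees with no common factor, and let $d$ be the winding number of
$F$ on a circle about the origin. Let $\cP_F$ be the space of systems
obtained by adding to each $F_i$ an arbitrary real polynomial of lower
degree.

\begin{theorem}\label{thm:two}
Let $|d|\geq2$ and $\varepsilon>0$. Then $\cP_F$ can be covered by $4q+1$
open sets on each of which one can choose continuously a point at distance
less than $\varepsilon$ from a real solution. If
$F=(\mathrm{Re}\,z^d,\mathrm{Im}\,z^d)$, $d\geq2$, then at least $q$ sets are
needed.
\end{theorem}

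\noindent{\bf Notes.}
1. The number of real solutions plays no role. For example, if $d=6$ then
$12n$ sets suffice for systems of any algebraic degree. \enskip
2. We do not find the best constants. Also, for $n\geq3$ our upper bound
concerns small residuals, and we do not prove it for the distance to a
solution. \enskip
3. The proofs of the upper bounds also work for $|d|=1$, with $q=1$. For
$F=(x^m,y)$ they give a bound independent of $m$ for one real polynomial of
odd degree $m$. This is incompatible with the lower bound of order $\log_2m$
stated in \cite{V11}. We have not located the source of the discrepancy, and
nothing from that paper is used here.

\vspace{2mm}
Now consider exact solutions. We shall see that a continuous exact solution
exists near a given system if and only if that system has a nondegenerate
zero. The other systems lie in no admissible open set and have to be removed
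for the question to have a finite answer. Let $\gamma_0$ be the least number
of open sets that cover the remaining systems and each carry a continuous
exact solution.

\begin{theorem}\label{thm:three}
\mbox{}
\begin{itemize}
\item[(i)] Let $n\geq2$ and $d\neq0$. For all sufficiently large $m$ the
family $\cP(n,d,m)$ has
\[
\Bigl(\frac{m}{5n}\Bigr)^n\leq\gamma_0\leq n\binom{m+n}{n}+1 .
\]
\item[(ii)] In the family (\ref{eq:V}) the only systems with no nondegenerate
solution are those that express a complex equation $(x+iy-c)^2=0$. On their
complement $\gamma_0=4$.
\end{itemize}
\end{theorem}

\section{Proof of Theorems \ref{thm:one}, \ref{thm:two} and \ref{thm:three}.}

\nhead{\bf Preliminaries.}

Changing the sign of one equation changes the sign of $d$, so we assume that
$d>0$. The \emph{solution set} of a family is
$\cM=\{(\theta,x):f_\theta(x)=0\}$.

Let $\cO$ be an open subset of $P\times\R^n$. A \emph{selection} over a subset
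of $P$ is a continuous map from it to $\R^n$ whose graph lies in $\cO$. Let
$\gamma(\cO)$ be the least number of open sets with selections that cover
$P$. We use three standard facts.
\begin{itemize}
\item[(a)] A union of pairwise disjoint open sets with selections has a
selection.
\item[(b)] Every open cover of a metrisable space of dimension $D$ has a
refinement made up of $D+1$ families of pairwise disjoint open sets
\cite{Ostrand}. Hence $\gamma(\cO)\leq\dim P+1$ if $\cO$ projects onto $P$.
\item[(c)] If a closed set $C\subset P$ is covered by $j$ relatively open sets
with selections, then it is covered by $j$ open subsets of $P$ with
selections. To see this, shrink the cover to a closed one, extend each
selection by Tietze's theorem and use the openness of $\cO$.
\end{itemize}

The following result is the pleating described above.

\begin{proposition}\label{prop:pleat}
Let $G:P\times\R^M\to\R^M$ be continuous, with $G_\theta(t)-t$ bounded on
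$P\times\R^M$. Suppose that the zero set of $G$ is covered by $j$ relatively
open sets, on each of which there is a continuous map $\sigma$ to $\R^n$ with
$(\theta,\sigma(\theta,t))\in\cO$. Then $\gamma(\cO)\leq M+2j$.
\end{proposition}

\nhead{\bf Proof.}
Each $G_\theta$ has a zero by Brouwer's theorem, so $\gamma(\cO)$ is finite by
(b). Let $U_0,\ldots,U_k$ be an open cover with selections and suppose that
$k\geq M+2j$. It is enough to find such a cover with $k$ sets.

Let $K\subset\R^{k+1}$ be the closed set of vectors whose largest coordinate
is attained at least $k+1-j$ times. For a set $I$ of $k+1-j$ indices let $E_I$
be the subspace on which the coordinates indexed by $I$ are equal. The $E_I$
cover $K$. Each has dimension $j+1$ and contains the diagonal, so
$\dim(E_I+E_{I'})\leq2j+1\leq k+1-M$. There is therefore an injective linear
map $L:\R^M\to\R^{k+1}$ whose image meets every $E_I+E_{I'}$ only at $0$. We
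scale $L$ so that all coordinates of $L(G_\theta(t)-t)$ have modulus less than
$1/(2k+2)$.

The map $(\kappa,t)\mapsto\kappa+Lt$ is injective on $K\times\R^M$. It is also
closed, because on each of the finitely many closed pieces
$(K\cap E_I)\times\R^M$ it is the restriction of an injective linear map. By
Tietze's theorem there is a continuous $\pi:\R^{k+1}\to\R^M$ with
\begin{equation}\label{eq:pi}
\pi(\kappa+Lt)=t\qquad\mbox{for all }\kappa\in K,\ t\in\R^M .
\end{equation}
Let $\varphi=(\varphi_0,\ldots,\varphi_k)$ be a partition of unity subordinate
to the cover, and put
\[
t(\theta)=\pi(\varphi(\theta)),\qquad
\psi(\theta)=\varphi(\theta)+L\bigl(G_\theta(t(\theta))-t(\theta)\bigr).
\]

Consider first the closed set $C=\psi^{-1}(K)$. If $\theta\in C$ and
$t=t(\theta)$ then $\varphi(\theta)=\psi(\theta)+L(t-G_\theta(t))$, and
(\ref{eq:pi}) gives $t=t-G_\theta(t)$. Thus
$\theta\mapsto(\theta,t(\theta))$ maps $C$ continuously into the zero set of
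$G$. By the hypothesis and (c), $C$ is covered by $j$ open sets with
selections.

Next, for each set $I$ of indices with $1\leq|I|\leq k-j$, let
\[
W_I=\{\theta\in U_{\min I}:\psi_i(\theta)>\psi_l(\theta)
\mbox{ for all }i\in I,\ l\notin I\}.
\]
These sets are open and have selections, and those with the same $|I|$ are
pairwise disjoint. By (a) they combine into $k-j$ open sets with selections.
Suppose that $\theta\notin C$ and let $I$ be the set of indices at which
$\psi(\theta)$ is largest, so that $|I|\leq k-j$. Choose $l$ with
$\varphi_l(\theta)\geq1/(k+1)$. For $i\in I$ we have, at $\theta$,
\[
\varphi_i>\psi_i-\frac1{2k+2}\geq\psi_l-\frac1{2k+2}
>\varphi_l-\frac1{k+1}\geq0 .
\]
Hence $\theta\in U_i$, and so $\theta\in W_I$. We have covered $P$ by
$j+(k-j)=k$ sets.
\qed

\vspace{2mm}
To apply this we need an auxiliary equation whose zeros point to solutions of
$f_\theta=0$. Let $N_r$ be the manifold of unordered sets of $r$ distinct
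points of $\R^n$. A continuous vector field on a manifold with compact zero
set has a total index, and this is unchanged by a homotopy whose total zero
set is compact. We call a subset of $P\times N_r$ \emph{proper} if its part
over each compact subset of $P$ is compact.

\begin{lemma}\label{lem:particles}
Let $f$ be a family of degree $d>0$, let $\cO\subset P\times\mathrm{int}\,B$ be
an open neighbourhood of $\cM$ and let $r\geq1$. There is a continuous family
$v_\theta$ of vector fields on $N_r$ such that its zero set is proper, each
$v_\theta$ has index $\binom dr$, and $(\theta,x_i)\in\cO$ for every $i$
whenever $\{x_1,\ldots,x_r\}$ is a zero of $v_\theta$.
\end{lemma}

\nhead{\bf Proof.}
Extend $f_\theta$ to $\R^n$ by putting $f_\theta(x)=f_\theta(x/|x|)$ for
$|x|>1$. Over a compact subset of $P$ the map $f$ is uniformly continuous, and
$|f|$ is bounded away from zero outside $\cO$. Consequently, over such a
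subset all sufficiently small $\rho>0$ have the following property.
\begin{itemize}
\item[$(*)$] If a nonempty finite set $S\subset\R^n$ has diameter at most
$r\rho$ and $\sum_{x\in S}f_\theta(x)=0$, then $(\theta,x)\in\cO$ for all
$x\in S$.
\end{itemize}
Using a partition of unity, choose a continuous $\rho(\theta)>0$ for which
$(*)$ holds at every $\theta$. Define a short range repulsion by
$R(u)=\max(|u|^{-3}-\rho^{-3},0)\,u$ and let $v_\theta$ move the point $x_i$
with velocity
\[
v_i=f_\theta(x_i)+\sum_{l\neq i}R(x_i-x_l).
\]

Suppose that all $v_i$ vanish. Join two of the points if their distance is
less than $\rho$. When the $v_i$ are summed over a connected component of the
resulting graph the repulsions cancel, so $(*)$ shows that
$(\theta,x_i)\in\cO$ for all $i$. In particular $x_i\in B$. The identity
$\sum_ix_i\cdot v_i=0$ now gives
\[
\sum_{i<l}(x_i-x_l)\cdot R(x_i-x_l)=-\sum_ix_i\cdot f_\theta(x_i)
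\leq r\max_B|f_\theta| .
\]
Since $u\cdot R(u)$ is nonnegative and tends to infinity as $u\to0$, the
distances $|x_i-x_l|$ are bounded below, locally uniformly in $\theta$. Thus
the zero set is proper.

The same estimates show that the index of $v_\theta$ is unchanged if we
decrease $\rho$ and then, with $\rho$ small enough, move $f_\theta$ along any
given path of maps with no zero on $\partial B$. By Hopf's degree theorem we
may therefore assume that $f_\theta$ has exactly $d$ zeros $p_1,\ldots,p_d$
and equals $x-p_a$ on a small closed ball $B_a$ about $p_a$, these balls being
disjoint. For small $\rho$, all points of a zero of $v_\theta$ lie in these
balls and points in different balls do not interact. Summing over the points
in $B_a$ gives
\[
0=\sum(x_i-p_a)\cdot v_i\geq\sum|x_i-p_a|^2 .
\]
Hence the zeros of $v_\theta$ are just the $r$-element subsets of
$\{p_1,\ldots,p_d\}$. Each is a linear source and has index $+1$.
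\qed

\begin{proposition}\label{prop:upper}
If $f$ is a family of degree $d>0$ and $\cO$ is any open neighbourhood of $\cM$
in $P\times\mathrm{int}\,B$, then $\gamma(\cO)\leq4nq$. If $n=2$ then
$\gamma(\cO)\leq4q+1$.
\end{proposition}

\nhead{\bf Proof.}
Let $p$ be a prime dividing $d$ and let $r$ be the largest power of $p$ that
divides $d$. Since $(1+X)^d\equiv(1+X^r)^{d/r}$ modulo $p$, we have
$\binom dr\equiv d/r\not\equiv0$. Also $\binom d1=d$. The numbers $\binom dr$
with $1\leq r\leq q$ therefore have no common factor. Hence there are
$r_1,\ldots,r_l\leq q$, with repetitions allowed, and signs $e_i=\pm1$ such
that
\[
\sum_ie_i\binom d{r_i}=1 .
\]
By Whitney's theorem each $N_{r_i}$ embeds in $\R^M$ with $M=2nq+1$. If $n=2$
we can take $M=2q$, because the elementary symmetric functions identify $N_r$
with an open subset of $\C^r$.

Take the vector fields of Lemma \ref{lem:particles} on the $N_{r_i}$. Lemma
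\ref{lem:collapse} of Appendix 2 turns them into a map
$G:P\times\R^{M+1}\to\R^{M+1}$ with $G_\theta(t)-t$ bounded, whose zero set
maps continuously, preserving $\theta$, to the disjoint union of their zero
sets. By Lemma \ref{lem:conf} of Appendix 1, the disjoint union of the
$N_{r_i}$ is covered by $j=(n-1)(q-1)+1$ open sets on each of which one point
of the configuration can be chosen continuously. At a zero of $v_\theta$ the
chosen point $x$ satisfies $(\theta,x)\in\cO$. Proposition \ref{prop:pleat}
now gives $\gamma(\cO)\leq M+1+2j$. This is $4nq-2n-2q+6\leq4nq$ in general,
and it is $4q+1$ when $n=2$ and $M=2q$.
\qed

\nhead{\bf Proof of Theorem \ref{thm:one}.}
For (i), apply Proposition \ref{prop:upper} to the set where $|x|<1$ and
$|f_\theta(x)|<\varepsilon$.

For (ii), let $\ell=2$ if $n=2$ and $\ell=n-1$ if $n\geq3$. Lemma
\ref{lem:conf} provides a compact space $Q$ of configurations
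$\theta=\{p_1,\ldots,p_q\}$ in $\R^\ell\subset\R^n$ over which at least
$(\ell-1)(q-1)+1$ open sets are needed to choose one point. After scaling, all
the points have norm less than $1/4$. Take $0<\delta<1/4$ such that the points
of every configuration in $Q$ are more than $2\delta$ apart.

We construct maps $f_\theta$ of degree $d$, continuous in $\theta\in Q$, whose
zeros are exactly the $p_a$. If $n=2$ take
$f_\theta(z)=\prod_a(z-p_a)^{d/q}$. If $n\geq3$ write $x=(x',x_n)$ and put
\[
T(x)=\bigl(x',\,\max(\delta-|x'|,0)\,x_n\bigr).
\]
This vanishes only at the origin, where it has local degree one. Choose a map
$\mu:S^{n-1}\to S^{n-1}$ of degree $d/q$ which has a constant value $u$ on the
equator $x_n=0$, and let
\[
g(x)=\min(1,|x|/\delta)\,\mu\bigl(T(x)/|T(x)|\bigr),\qquad g(0)=0 .
\]
Then $g$ is continuous, equals $u$ where $|x'|\geq\delta$, and has a single
zero, of local degree $d/q$. Therefore
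$f_\theta(x)=u+\sum_a(g(x-p_a)-u)$ has the required properties.

By compactness there is $c>0$ such that $|f_\theta(x)|\geq2c$ whenever
$x\in B$ is at distance at least $\delta$ from all the $p_a$. By the
Stone--Weierstrass theorem we can approximate $f$ on $Q\times B$, with error
less than $c$, by a polynomial system in $x$ whose coefficients are continuous
in $\theta$. For all large $m$ this defines a continuous map
$Q\to\cP(n,d,m)$. If $\varepsilon\leq c$, any $\varepsilon$-solution of the
approximating system lies within $\delta$ of a unique $p_a$, and so chooses
that point continuously. Pulling a cover back to $Q$ gives
$\gamma_\varepsilon\geq(\ell-1)(q-1)+1$. Finally, for $n\geq3$ and $q\geq2$,
\[
(n-2)(q-1)+1-nq/3=(n-3)(2q/3-1)\geq0,
\]
while for $n=2$ we have $q=nq/2$.
\qed

\nhead{\bf Proof of Theorem \ref{thm:two}.}
Write $F_\theta$, $\theta\in P=\cP_F$, for the systems in the family and
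identify $\R^2$ with $\C$. As $F_1$ and $F_2$ have no common factor, each
$F_\theta$ has finitely many zeros and these are bounded locally uniformly in
$\theta$. Choose a continuous $\Lambda(\theta)>0$ such that they all have
modulus less than $\Lambda(\theta)-\varepsilon$. Since $P$ is connected and
contains $F$, the winding number of $F_\theta$ on the circle
$|x|=\Lambda(\theta)$ is $d$.

Let $\cC_0$ be the set of $(\theta,x)$ such that $F_\theta$ has no zero in the
open disc of radius $\varepsilon$ about $x$, and let $\cC$ be its closure. On
$\cC_0$ put $A(\theta,x)=\exp(i\bar\alpha)$, where $\bar\alpha$ is the mean
over this disc of a continuous branch of $\arg F_\theta$. By Lemma
\ref{lem:arg} of Appendix 3, $A$ extends to a continuous function of modulus
one on $\cC$, and by Tietze's theorem it extends further to a continuous map
$P\times\C\to\C$.

On the circle $|x|=\Lambda(\theta)$, shrinking the disc over which we average
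is a homotopy from $A(\theta,\cdot)$ to $F_\theta/|F_\theta|$. Hence
$f_\theta(x)=A(\theta,\Lambda(\theta)x)$ is a family of degree $d$. Its
solution set lies in the open set
\[
\cO=\{(\theta,x):|x|<1,\ (\theta,\Lambda(\theta)x)\notin\cC\}.
\]
If $s$ is a selection for $\cO$ then $\Lambda(\theta)s(\theta)$ is at distance
less than $\varepsilon$ from a zero of $F_\theta$. The upper bound thus
follows from Proposition \ref{prop:upper}. For the lower bound, restrict to
the polynomials $\prod_a(z-p_a)^{d/q}$ used above, with $Q$ scaled so that the
points of each configuration are more than $2\varepsilon$ apart.
\qed

\vspace{2mm}
For exact solutions we need the following observation. It applies to
$\cP(n,d,m)$ and to (\ref{eq:V}), since in both one may add any small affine
map to a system.

\begin{lemma}\label{lem:simple}
The graph of a continuous exact solution over an open set of systems is open
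in $\cM$ and consists of nondegenerate zeros. Conversely, every nondegenerate
zero lies on such a graph.
\end{lemma}

\nhead{\bf Proof.}
The point $x$ and the nonconstant coefficients of $f$ are local coordinates on
$\cM$. Thus $\cM$ is a manifold of the same dimension as $P$, and the Jacobian
determinant of the projection $\chi:\cM\to P$ is $\det(-Df(x))$. By invariance
of domain the graph of a continuous solution is open in $\cM$. The projection
is injective on this graph, so its Jacobian cannot take both signs on a
connected part of it. But adding small linear maps to $f$ shows that the
Jacobian takes both signs arbitrarily close to any degenerate zero. The
converse is the implicit function theorem.
\qed

\nhead{\bf Proof of Theorem \ref{thm:three}(i).}
The upper bound follows from Lemma \ref{lem:simple} and the refinement in (b).

For the lower bound, fix a system $f=(f_1,\ldots,f_n)$ in some
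$\cP(n,d,m_0)$. As $d\neq0$, the image of $\mathrm{int}\,B$ contains a
neighbourhood of $0$. So all the $f_i$ are positive on some closed ball
$B'\subset\mathrm{int}\,B$, with centre $x_0$ and radius $3\delta$, say. Let
$y_i(x)$ be the squared distance from $x$ to the point obtained by adding
$\delta$ to the $i$th coordinate of $x_0$. Then $y=(y_1,\ldots,y_n)$ is a
coordinate system near $x_0$, and $y_i\geq4\delta^2$ outside
$\mathrm{int}\,B'$. Choose distinct numbers $c_1,\ldots,c_\ell<4\delta^2$ so
close to $\delta^2$ that all the grid points $(c_{a_1},\ldots,c_{a_n})$,
$a\in\{1,\ldots,\ell\}^n$, lie in this chart. Put
\[
h(s)=\prod_b(s-c_b),\qquad h_b(s)=h(s)/(s-c_b).
\]
Let $\Delta$ be the simplex with barycentric coordinates $t_a$, which has
$\ell^n$ vertices. For $t\in\Delta$ and a fixed small $\eta>0$ define
\begin{gather*}
g_t=h(y_1)^2-\eta\sum_at_a\prod_{i=1}^nh_{a_i}(y_i)^2,\\
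f^t=\bigl(g_tf_1^3,\ h(y_2)f_2,\ \ldots,\ h(y_n)f_n\bigr).
\end{gather*}
On $B\setminus\mathrm{int}\,B'$ the factors $g_t$ and $h(y_i)$ are positive.
Hence $f^t\in\cP(n,d,m)$ if $m\geq3m_0+4n\ell$, and the zeros of $f^t$ outside
$B'$ are degenerate because of the cube.

At a zero in $B'$ we have $y_i=c_{a_i}$ for some $a_2,\ldots,a_n$, and $s=y_1$
satisfies
\[
h(s)^2=\sum_b\tau_bh_b(s)^2,
\]
where $\tau_b$ is a positive constant times $\eta\,t_{(b,a_2,\ldots,a_n)}$. If
$s=c_b$ then $\tau_b=0$, so $s$ is a multiple root and the zero is degenerate.
Otherwise $\sum_b\tau_b/(s-c_b)^2=1$, and hence $|s-c_b|\leq\sqrt{\ell\tau_b}$
for some $b$ with $\tau_b>0$. For small $\eta$, every nondegenerate zero
therefore has $y$ close to a unique grid point, and the label $a$ of that grid
point satisfies $t_a>0$. Moreover, a nondegenerate zero exists. Indeed, choose
$a_2,\ldots,a_n$ so that some $\tau_b$ is positive. Just to the right of the
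largest $c_b$ with $\tau_b>0$, the function $\sum_b\tau_b/(s-c_b)^2$ passes
through $1$ with nonzero derivative.

Suppose that $k<\ell^n$ open sets suffice. Pull them back to $\Delta$ and take
a subordinate partition of unity $\varphi_1,\ldots,\varphi_k$. By Lemma
\ref{lem:simple} the $i$th solution has a label, which is locally constant and
which we regard as a vertex $V_i(t)$ of $\Delta$. The continuous map
$t\mapsto\sum_i\varphi_i(t)V_i(t)$ sends each face of $\Delta$ into itself, so
it has degree one on $\partial\Delta$. But it sends all of $\Delta$ into
$\partial\Delta$, which is impossible. Thus $\gamma_0\geq\ell^n$, and we take
$\ell=\lfloor(m-3m_0)/(4n)\rfloor$.
\qed

\nhead{\bf Proof of Theorem \ref{thm:three}(ii).}
Add $2i$ times the second equation to the first and put $z=x+iy$. This gives
$z^2+\alpha z+\beta\bar z+\nu=0$ with arbitrary complex coefficients.
Translating $z$ by $\alpha/2$ splits off $\alpha$ as a free factor of the
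parameter space, so it is enough to consider
\begin{equation}\label{eq:red}
z^2+\beta\bar z+\nu=0,\qquad\theta=(\beta,\nu)\in\C^2 ,
\end{equation}
and Lemma \ref{lem:simple} holds for this family. The perfect squares
correspond to $\theta=0$. A root $z$ is degenerate exactly when
$|2z|=|\beta|$.

We first describe pairs of roots. Subtracting the equations for two distinct
roots $z_+$ and $z_-$ gives $\zeta(z_++z_-)+\beta\bar\zeta=0$, where
$\zeta=z_+-z_-$. With $u=\beta\bar\zeta/\zeta^2$ this says that
\begin{equation}\label{eq:pair}
z_\pm=\tfrac12\,\zeta\,(\pm1-u).
\end{equation}
Conversely, any $\zeta\neq0$ and $u\in\C$ determine a unique system
$\theta(\zeta,u)\neq0$ with these two roots. Since $|\beta|=|\zeta||u|$, the
root $z_+$ is degenerate exactly when $\mathrm{Re}\,u=1/2$, and $z_-$ is
degenerate exactly when $\mathrm{Re}\,u=-1/2$. Thus, of any two distinct roots,
at least one is nondegenerate.

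Every $\theta\neq0$ has at least two roots. This is clear if $\beta=0$. If
$\beta\neq0$ the derivative of the left side of (\ref{eq:red}) has rank at
least one, so an isolated root has local degree $0$ or $\pm1$, whereas the
total degree is $2$. This proves the first assertion. The scaling
$(z,\beta,\nu)\mapsto(\lambda z,\lambda\beta,\lambda^2\nu)$, $\lambda>0$,
preserves (\ref{eq:red}), and a cover of the unit 3-sphere in $\C^2$ with
solutions extends by scaling to $\C^2\setminus\{0\}$. Hence
$\gamma_0\leq4$ by the refinement in (b).

Suppose now that three open sets $U_1,U_2,U_3$ with solutions $s_i$ suffice.
By restricting to the sphere and extending, we may assume that they are
compatible with scaling, and we take a scale invariant partition of unity
$\varphi_i$ with supports in the $U_i$. For $|\zeta|=1$ and
$\theta=\theta(\zeta,u)$ define $\sigma(\zeta,u)\in\R^3$ by
\[
\sigma_i(\zeta,u)=\left\{
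\begin{array}{ll}
\pm\varphi_i(\theta)&\mbox{if }\theta\in U_i\mbox{ and }s_i(\theta)=z_\pm,\\
0&\mbox{otherwise.}
\end{array}\right.
\]
This is continuous, because over $U_i$ the graph of $s_i$ is both open and
closed in $\cM$. It has the following properties.
\begin{enumerate}
\item $\sigma(-\zeta,-u)=-\sigma(\zeta,u)$, since this substitution exchanges
$z_+$ and $z_-$ and fixes $\theta$.
\item All $\sigma_i\leq0$ where $\mathrm{Re}\,u=1/2$, and all $\sigma_i\geq0$
where $\mathrm{Re}\,u=-1/2$, since a degenerate root is never chosen.
\item $\sigma=0$ when $|u|$ is large. Indeed, by compactness and scaling,
$(|2s_i|-|\beta|)/(|2s_i|+|\beta|)$ is bounded away from zero on the support
of $\varphi_i$, while by (\ref{eq:pair}) the same expression for $z_\pm$ tends
to zero as $u\to\infty$.
\item If $u$ is real and $|u|\leq1/2$ then $\sigma$ lies on the octahedron
$O=\{|\sigma_1|+|\sigma_2|+|\sigma_3|=1\}$. Indeed, putting $z=\zeta w$ turns
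(\ref{eq:red}) into $w^2+u\bar w+(u^2-1)/4=0$. A nonreal root would have
$\mathrm{Re}\,w=u/2$ and $(\mathrm{Im}\,w)^2=u^2-1/4\leq0$. So $z_+$ and $z_-$
are the only roots.
\end{enumerate}
If no $\sigma_i$ vanishes then $|\sigma_i|=\varphi_i$ for each $i$. Therefore
$\sigma$ takes all its values in the 2-dimensional complex $D$ formed by $O$
and the parts of the three coordinate planes inside it. Let
$\kappa:D\to S^2$ collapse to a base point everything except the open face of
$O$ with signs $(+,-,+)$.

Let $H$ be the rectangle $|\mathrm{Re}\,u|\leq1/2$,
$0\leq\mathrm{Im}\,u\leq T$, with $T$ large. The map $\kappa\circ\sigma$ is
defined on the solid torus $S^1\times H$, so it has degree zero on the
boundary. By properties 2 and 3 it is constant over the top and the two sides
of $H$. Hence it has degree zero on the cylinder $S^1\times[-1/2,1/2]$,
relative to its ends.

On the other hand, by properties 2 and 4, $\sigma$ maps this cylinder into $O$
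and maps its ends into the closed faces $(-,-,-)$ and $(+,+,+)$. Cap one end
with a disc mapped into its face, and cap the other end antipodally. By
property 1 we obtain an odd map from a 2-sphere to $O$, and by Borsuk's
theorem such a map has odd degree (Prop.\ 2B.6 of \cite{Hatcher}). Now
$\kappa|_O$ has degree $\pm1$ and sends both of these faces to the base point.
So the degree on the cylinder is odd, a contradiction.
\qed

\section*{Appendix 1: Choosing a point of a configuration.}

Let $F(\R^\ell,r)$ be the space of ordered $r$-tuples of distinct points of
$\R^\ell$, and let $W_r\subset\R^r$ consist of the vectors with zero sum. The
symmetric group $S_r$ acts on both. We use two results of \cite{BZ} (Sect.\ 3
and Theorem 1.2), valid for $\ell,r\geq2$. Firstly, $F(\R^\ell,r)$ has an
equivariant deformation retract $\mathcal F$ which is a finite cell complex of
dimension $(\ell-1)(r-1)$. Secondly, if $r$ is a prime power then there is no
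equivariant map from $F(\R^\ell,r)$ to the unit sphere of
$W_r^{\oplus(\ell-1)}$. The following consequences are standard, and we
include their proofs for completeness.

\begin{lemma}\label{lem:conf}
The space $F(\R^\ell,r)/S_r$ is covered by $(\ell-1)(r-1)+1$ open sets on each
of which one of the $r$ points can be chosen continuously. If $r$ is a prime
power then fewer sets do not suffice, even over the compact subspace
$Q=\mathcal F/S_r$.
\end{lemma}

\noindent{\bf Proof.}
The case $r=1$ is trivial. By (b), the covering $\mathcal F\to Q$ has sections
over $\dim Q+1$ open sets that cover $Q$. The equivariant retraction pulls
these back to sections of $F(\R^\ell,r)\to F(\R^\ell,r)/S_r$, and we choose
the first point.

Suppose that $(\ell-1)(r-1)$ sets suffice over $Q$. Take a subordinate
partition of unity $\varphi_i$ and divide the sets into $\ell-1$ groups of
$r-1$. Given $(p_1,\ldots,p_r)\in\mathcal F$, assign to each group the vector
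in $\R^r$ whose $a$th coordinate is the sum of the $\varphi_i$ over the sets of
that group which choose $p_a$. These vectors are continuous and equivariant.
Each has a zero coordinate and at least one is nonzero. Their orthogonal
projections to $W_r$ therefore form a nonzero element of
$W_r^{\oplus(\ell-1)}$. Normalising it and composing with the retraction
contradicts the second result above.
\qed

\section*{Appendix 2: From vector fields to a map of Euclidean space.}

\begin{lemma}\label{lem:collapse}
Let $Y_1,\ldots,Y_l$ be manifolds that embed smoothly in $\R^M$. Suppose that
$Y_i$ carries a continuous family of vector fields $v_\theta$, $\theta\in P$,
of index $d_i$, whose zero set $Z_i\subset P\times Y_i$ is proper, and that
$\sum_ie_id_i=1$ with $e_i=\pm1$. Then there is a continuous
$G:P\times\R^{M+1}\to\R^{M+1}$, with $G_\theta(t)-t$ bounded, whose zero set
has a continuous map to the disjoint union of the $Z_i$ that preserves
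$\theta$.
\end{lemma}

\noindent{\bf Proof.}
Embed the $Y_i$ in disjoint open balls of $\R^M$, and in these balls take open
tubular neighbourhoods $T_i$ with normal projections $\tau$. On $T_i$ put
\[
w_\theta(t)=A_i\bigl(v_\theta(\tau(t))+t-\tau(t)\bigr),
\]
where $A_i$ is an orthogonal matrix of determinant $e_i$. The zero set $Z$ of
$w$ is the union of the $Z_i$, and the Brouwer degree of $w_\theta$ on
$T=\bigcup T_i$ is $\sum e_id_i=1$.

Write $S^M=\R^M\cup\{\infty\}$. Since $Z$ is proper it is closed in
$P\times S^M$. Choose a continuous $\lambda:P\times S^M\to[0,1]$ that equals
$1$ near $Z$ and has its support in $P\times T$. Put $g=w/\lambda$ where
$\lambda>0$ and $g=\infty$ elsewhere. This is a continuous family of maps
$g_\theta:S^M\to S^M$ of degree one, and its zero set is $Z$.

A map between fibrations over a manifold that is a homotopy equivalence on
each fibre is a fibre homotopy equivalence (Theorem 6.3 of \cite{Dold}). Hence
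there are continuous families of self-maps $h_\theta$ and $H_{\theta,s}$,
$s\geq0$, of $S^M$ such that $H_{\theta,0}=g_\theta\circ h_\theta$ and
$H_{\theta,s}$ is the identity for $s\geq1$. Now regard $S^M$ as the unit
sphere of $\R^{M+1}$, let $o$ be the point of it that corresponds to
$0\in\R^M$, and define
\[
G_\theta(t)=|t|\,H_{\theta,\,|\log|t||}(t/|t|)-o,\qquad G_\theta(0)=-o .
\]
This equals $t-o$ unless $|\log|t||<1$, so it is continuous and
$G_\theta(t)-t$ is bounded. It vanishes only if $|t|=1$ and
$g_\theta(h_\theta(t))=o$. The required map is
$(\theta,t)\mapsto(\theta,h_\theta(t))$.
\qed

\section*{Appendix 3: The averaged argument.}

We keep the notation of the proof of Theorem \ref{thm:two}.

\begin{lemma}\label{lem:arg}
The function $A$ on $\cC_0$ extends to a continuous function of modulus one on
the closure $\cC$.
\end{lemma}

\noindent{\bf Proof.}
It is enough to show that if $(\theta_k,x_k)\in\cC_0$ converges to
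$(\theta,x)$, then $A(\theta_k,x_k)$ has a limit that depends only on
$(\theta,x)$. Let $D$ be the open disc of radius $\varepsilon$ about $0$ and
let $\alpha_k(u)$ be a continuous branch of $\arg F_{\theta_k}(x_k+u)$ on $D$.
Let $D'$ be $D$ with the finitely many zeros of $u\mapsto F_\theta(x+u)$
removed. It is connected.

Add multiples of $2\pi$ so that the $\alpha_k$ converge at one point of $D'$.
The maps $F_{\theta_k}(x_k+u)$ converge uniformly, so the set of points of
$D'$ at which the $\alpha_k$ converge is both open and closed in $D'$. Hence
they converge on all of $D'$, to a continuous branch $\alpha$ of
$\arg F_\theta(x+u)$.

Let $m$ be the larger of the degrees of $F_1$ and $F_2$. On any segment in $D$,
one component of $F_{\theta_k}(x_k+u)$ is not identically zero and so has at
most $m$ zeros. On each of the pieces into which these cut the segment the
argument varies by at most $\pi$. Thus $\alpha_k$ has oscillation at most
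$(m+1)\pi$ on $D$. By dominated convergence the means of the $\alpha_k$
converge to the mean $\bar\alpha$ of $\alpha$. As $D'$ is connected, $\alpha$
is determined by $(\theta,x)$ up to a multiple of $2\pi$, and so
$\exp(i\bar\alpha)$ depends only on $(\theta,x)$.
\qed

\end{document}
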